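\documentclass[12pt]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{amssymb}
\calclayout

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tA}{\mathsf A}
\newcommand{\tB}{\mathsf B}
\newcommand{\tC}{\mathsf C}
\newcommand{\tD}{\mathsf D}
\newcommand{\tE}{\mathsf E}
\newcommand{\tF}{\mathsf F}
\newcommand{\tG}{\mathsf G}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title[Semi-characteristic orbits]{A short proof of Schwarz's theorem on linear maps preserving orbits}
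\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $H$ be a simple complex algebraic group acting irreducibly on $V$. Schwarz determined the orbits $Hv$ which are preserved by a connected semisimple subgroup of $\GL(V)$ larger than $H$. We give a short proof of his theorem. It uses neither Onishchik's classification of factorizations, nor Dynkin's classification of irreducible subgroups, nor the classification of transitive actions on spheres, and it does not need the branching rules of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Let $H\subset\GL(V)$ be an algebraic group and let $v\in V$. The linear preserver problem for the orbit $Hv$ asks for the group $\tilde G$ of all $g\in\GL(V)$ which map $Hv$ onto itself. Following questions of Ra\"is \cite{Rais}, Schwarz \cite{Sch} studied this problem for complex reductive groups. For $H$ connected and semisimple, he calls $Hv$ \emph{semi-characteristic\/} when $\tilde G^0$ is an extension of $H$ by a torus. His central classification \cite[Theorem 4.11]{Sch} says that if $H$ is simple of rank at least two and $V$ is irreducible, then the nonzero orbits are semi-characteristic apart from six families. We prove this as Theorem \ref{thm:main}, including the converse and the alternative descriptions of the exceptional vectors. The assumption on the rank is not needed.

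An orbit which is not semi-characteristic gives a factorization $G=HG_v$ of a larger group. From this point the proof in \cite{Sch} has three ingredients. The first is Onishchik's theory \cite{On62, On69}, which reduces factorizations to those of compact groups and then lists them (see \cite{LSS} for an algebraic treatment). The second is the list of modules which stay irreducible on restriction, taken from Dynkin \cite[Table 5]{Dyn}. The third is a set of branching rules, obtained from Luna's slice theorem and the geometry of spinor cones.

We start from the same factorization and do without all three. A homotopy sequence shows that each degree of $G$ is a degree of $H$ or of a simple Levi factor of $G_v$. We apply this to two degrees of $G$. Each of the two resulting subgroups acts on the standard module of $G$, whose dimension is at most twice the Coxeter number of the subgroup. So one short list of modules identifies them both, and we never have to show that a Levi subgroup of $G_v$ still gives a factorization. Irreducibility is then tested on a few small modules, and the two facts about fixed vectors that we need come from normal forms of skew forms.

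The topological principle, and the idea of beginning with the largest degree, are due to Onishchik \cite{On62, OnBook}. Our Proposition \ref{prop:fact} is a form of his classification, with a proof cut down to what is needed here. Rational homotopy groups and small modules are also the tools of Kramer \cite{Kra}, who recovers the transitive actions on spheres in this way. Lemmas \ref{lem:simple} and \ref{lem:descent} go back in substance to Dynkin \cite{Dyn}; we include proofs. Besides textbook representation theory, we quote only the rational homotopy groups of Lie groups and two classical examples of transitive actions, those of $\tG_2$ and $\Spin_9$ in Lemma \ref{lem:exist}.

We work over $\C$. Simple groups are connected and are named up to finite covers. We write $V(\lambda)$ for the irreducible module of highest weight $\lambda$ and call $V(k\lambda)$ its $k$th \emph{Cartan power}. The fundamental weights $\omega_i$ are numbered as in \cite{Bou}. A \emph{highest weight vector\/} is one for some Borel subgroup.

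In \S 2 we reduce to factorizations of simple groups and give the test for irreducibility. In \S 3 we discuss degrees and small modules, and in \S 4 we find the factorizations. In \S 5 we treat restrictions and fixed vectors. The theorem is stated and proved in \S 6.

\section{Preliminary remarks}

\subsection{}\label{subs:setup}
Let $H\subset\GL(V)$ be simple and irreducible and let $0\neq v\in V$. The group $\tilde G$ is algebraic, being the common stabilizer of the closed sets $\overline{Hv}$ and $\overline{Hv}\setminus Hv$. It acts irreducibly, so it is reductive. Let $G$ be the commutator subgroup of $\tilde G^0$. Then $G$ is semisimple and contains $H$, and $Hv$ is semi-characteristic exactly when $G=H$. Since $Gv=Hv$, we have $G=HG_v$. Also $G_v\neq G$.

\begin{lemma}\label{lem:simple}
The group $G$ is simple.
\end{lemma}

\begin{proof}
If not, then $V=V_1\otimes V_2$ as a $\lie g$-module, with $\dim V_i>1$. Each $V_i$ is irreducible for $\lie h$, hence faithful, so $\End(V_i)$ contains $\C\oplus\lie h$. As $\lie h$ is self-dual, $\End(V)=\End(V_1)\otimes\End(V_2)$ contains two independent $\lie h$-invariants. This contradicts Schur's lemma.
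\end{proof}

From here until \S 6, $G$ denotes an arbitrary simple group.

\begin{lemma}\label{lem:descent}
Let $L\subset G$ be connected and reductive and let $\lambda$, $\mu$ be dominant weights of $G$. If $V(\lambda+\mu)$ is irreducible for $L$, then so is $V(\lambda)$.
\end{lemma}

\begin{proof}
Take $G$ simply connected, and let $U$ and $U'$ be maximal unipotent subgroups of $G$ and $L$. The domain $\C[G/U]$ is the direct sum of the $V(\nu)$, and $V(\lambda)V(\mu)\subset V(\lambda+\mu)$. Multiplication by a nonzero element of $V(\mu)^{U'}$ therefore embeds $V(\lambda)^{U'}$ in $V(\lambda+\mu)^{U'}$. The dimensions of these spaces count the irreducible $L$-summands.
\end{proof}

\section{Degrees and small modules}

The \emph{degrees\/} of a simple group $L$ are the degrees of the basic invariants of its Weyl group. The largest is the Coxeter number $h(L)$. For $d\geq 2$ set $\Pi_d(X)=\pi_{2d-1}(X)\otimes\Q$. We use the following classical facts (see \cite{Bor, Ser}, or \cite{OnBook, Kra}).
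\begin{itemize}
\item For every Lie group $A$ and $j\geq1$ one has $\pi_{2j}(A)\otimes\Q=0$.
\item For $L$ simple, $\dim\Pi_d(L)$ is the multiplicity of $d$ as a degree of $L$.
\end{itemize}

Suppose that $G=HK$, where $H$ and $K$ are proper algebraic subgroups and $H$ is simple. Let $K_1,\dots,K_s$ be the simple factors of a Levi subgroup of $K^0$. We call $H,K_1,\dots,K_s$ the \emph{pieces\/} of the factorization. They are proper simple subgroups of $G$, and two distinct pieces commute unless one of them is $H$.

\begin{lemma}\label{lem:span}
For $d\geq2$, the images of the $\Pi_d(L)$, where $L$ runs over the pieces, span $\Pi_d(G)$. In particular, each degree of $G$ is a degree of some piece.
\end{lemma}

\begin{proof}
The map $H\times K\to G$, $(a,b)\mapsto ab^{-1}$, is a fiber bundle with fiber $H\cap K$. Since $\pi_{2d-2}(H\cap K)\otimes\Q=0$, the map $\Pi_d(H)\oplus\Pi_d(K)\to\Pi_d(G)$ is onto. Now $K^0$ is homotopy equivalent to its Levi subgroup, which is covered by the product of a torus and the $K_i$. Hence $\Pi_d(K)=\bigoplus_i\Pi_d(K_i)$.
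\end{proof}

Table 1 gives the degrees of each simple group and, up to automorphisms, its nontrivial irreducible modules of dimension at most $2h$.

\begin{table}[ht]
\caption{}
\begin{center}\small
\begin{tabular}{|l|l|c|l|}\hline
type & degrees & $h$ & modules of dimension $\leq 2h$\\ \hline
$\tA_r$, $r\geq1$ & $2,3,\dots,r+1$ & $r+1$ & $\C^{r+1}$; $S^2\C^2$, $S^3\C^2$, $S^2\C^3$, $\wedge^2\C^4$, $\wedge^2\C^5$\\ \hline
$\tC_r$, $r\geq2$ & $2,4,\dots,2r$ & $2r$ & $\C^{2r}$; $\C^5$ for $r=2$\\ \hline
$\tB_r$, $r\geq3$ & $2,4,\dots,2r$ & $2r$ & $\C^{2r+1}$; spin for $r=3,4$\\ \hline
$\tD_r$, $r\geq4$ & $2,4,\dots,2r-2$ and $r$ & $2r-2$ & $\C^{2r}$; half-spin for $r=5$\\ \hline
$\tG_2$ & $2,6$ & $6$ & $\C^7$\\ \hline
$\tF_4$ & $2,6,8,12$ & $12$ & none\\ \hline
$\tE_6$ & $2,5,6,8,9,12$ & $12$ & none\\ \hline
$\tE_7$ & $2,6,8,10,12,14,18$ & $18$ & none\\ \hline
$\tE_8$ & $2,8,12,14,18,20,24,30$ & $30$ & none\\ \hline
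\end{tabular}
\end{center}
\end{table}

The degrees and the dimensions of the fundamental modules are in \cite{Bou}. This accounts for all entries except the symmetric powers. Weyl's dimension formula is strictly increasing in each coefficient of the highest weight, so any further entry is a Cartan product of entries already found. For the standard module $E$ of a classical group these products are $S^2E$, its dual and $\lie{sl}(E)$ in type $\tA$, $S^2E$ in type $\tC$, and $S^2E/\C$ in types $\tB$ and $\tD$. Of these and the finitely many other products, only $S^2\C^2$ and $S^2\C^3$ meet the bound. One more step gives only $S^3\C^2$, and the process stops there.

Note that every nontrivial module has dimension at least $h$, with equality only for the standard modules of $\SL(E)$ and $\Sp(E)$.

\begin{lemma}\label{lem:small}
Let $L\subset\SO(W)$ be simple with $\dim W\leq 2h(L)$, and let $W'$ be the orthogonal complement of $W^L$. Then one of the following holds.
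\begin{enumerate}
\item $L=\SO(W')$.
\item $(L,W')$ is $(\tG_2,\C^7)$ or $(\Spin_7,\C^8)$.
\item $(L,W')$ is $(\SL(E),E\oplus E^*)$, $(\Sp(E),E\oplus E^*)$ or $(\Spin_9,\C^{16})$. Here $W'=W$ has dimension $2h(L)$, and $E$, $E^*$ are isotropic.
\end{enumerate}
\end{lemma}

\begin{proof}
The form is nondegenerate on $W^L$ and on $W'$. If $W'$ is irreducible, it is an orthogonal entry of Table 1. The modules $S^2\C^2$, $\C^5$ and $\wedge^2\C^4$ give $\SO_3$, $\SO_5$ and $\SO_6$. The other entries of types $\tA$ and $\tC$ and the half-spin modules of $\tD_5$ are not orthogonal, and the remaining entries are listed above. If $W'$ is reducible, it has two summands, both of dimension $h(L)$. Neither is orthogonal, so they are isotropic and dual to each other.
\end{proof}

\section{Factorizations with a simple factor}

Table 2 lists triples $(G,L,M)$. The subgroups are specified only by their action on $W$, and any subgroups acting in the stated way are allowed. The groups $\SL_{2n-1}$ and $\SO_p$ act by their standard module plus a trivial one, and the others as in Lemma \ref{lem:small}. For $G$ of type $\tD_4$, $W$ may be any of the three irreducible modules of dimension $8$. If $G=\SO(W)$ we denote the quadratic form by $q$ and set $Q=\{w\in W\mid q(w)=1\}$.

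\begin{table}[ht]
\caption{}
\begin{center}
\begin{tabular}{|c|c|c|c|l|}\hline
 & $G$ & $\dim W$ & $L$ & $M$\\ \hline
a & $\SL(W)$ & $2n\geq4$ & $\Sp(W)$ & $\SL_{2n-1}$\\ \hline
b & $\SO(W)$ & $7$ & $\tG_2$ & $\SO_5$, $\SO_6$\\ \hline
c & $\SO(W)$ & $2m\geq8$ & $\SO_{2m-1}$ & $\SL(E)$, $\Sp(E)$ ($m$ even), $\Spin_9$ ($m=8$)\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{lemma}\label{lem:exist}
For each triple in Table 2 we have $G=LM=ML$.
\end{lemma}

\begin{proof}
In row (a), $M$ is the isotropy group of a pair $(x,\xi)\in W\oplus W^*$ with $\xi(x)=1$, and $\Sp(W)$ is transitive on such pairs by Witt's theorem. In row (b), $M$ contains the isotropy group of an orthonormal pair, and $\tG_2$ is transitive on orthonormal pairs of imaginary octonions \cite[\S 1.7]{SV}. In row (c), $L$ is the isotropy group of a point of $Q$. If $W=E\oplus E^*$, then $Q=\{(x,\xi)\mid\xi(x)=1\}$, on which $\SL(E)$ and $\Sp(E)$ are transitive as before. Finally, $\Spin_9$ is transitive on each nonzero level set of $q$ in $\C^{16}$ \cite{Igu}.
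\end{proof}

\begin{proposition}\label{prop:fact}
Let $G=HK$, where $G$ and $H$ are simple and $H$, $K$ are proper algebraic subgroups. Then there is a triple $(G,L,M)$ in Table 2 such that either $H=L$ and $M\subset K$, or $H=M$ and $L\subset K$.
\end{proposition}

\begin{proof}
The groups $\tG_2$, $\tF_4$, $\tE_6$, $\tE_7$, $\tE_8$ have the degrees $6$, $12$, $9$, $18$, $30$, respectively. In each case no other simple type of the same or smaller rank has that degree. By Lemma \ref{lem:span}, $G$ is classical. Let $W$ be its standard module and $N=\dim W$, where we regard $G$ as orthogonal only if $N\geq7$. Choose a piece $L$ which has $h(G)$ as a degree, taking $L=H$ if possible. Then $h(L)\geq h(G)$. We identify $L$ and a second piece $M$.

\smallskip
\noindent Case 1: $G=\SL(W)$ or $\Sp(W)$. Here $N=h(G)\leq h(L)$, so $L$ is $\SL(W)$ or $\Sp(W)$. Since $L\neq G$, we have $G=\SL(W)$, $L=\Sp(W)$ and $N=2n\geq4$. Some piece $M$ has the odd degree $N-1$, and then $N\leq h(M)+1$. Among the types with an odd degree, the only nontrivial irreducible modules of dimension at most $h+1$ are the standard modules in type $\tA$ and their duals. As $M\neq G$, we get $M=\SL_{N-1}$.

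\smallskip
In the other cases $G=\SO(W)$. Then $h(G)\geq6$ and
$$
N\leq h(G)+2<2h(L),
$$
so $L$ is as in (1) or (2) of Lemma \ref{lem:small}. Now $h(\SO_p)$ is the largest even integer less than $p$, and $h(\tG_2)=h(\Spin_7)=6$. Hence either $N$ is even and $L=\SO_{N-1}$, or $N\leq8$ and $L$ is $\tG_2$ or $\Spin_7$. If $L=\Spin_7\subset\SO_8$, then by triality we may change $W$ so that $L=\SO_7$. Three cases remain.

\smallskip
\noindent Case 2: $N=7$ and $L=\tG_2$. Some piece $M$ has the degree $4$. Then $N\leq2h(M)$, and Lemma \ref{lem:small} gives $M=\SO_5$ or $\SO_6$.

\smallskip
\noindent Case 3: $N=8$ and $L=\tG_2$. The degree $4$ occurs twice for $\tD_4$ and at most once for any other type. So two distinct pieces have the degree $4$, and neither is $L$. Two of these three pieces commute. All three have $h\geq4$, so by Lemma \ref{lem:small} they are among $\SO_5$, $\SO_6$, $\SO_7$, $\tG_2$, $\Spin_7$, $\SL_4$ and $\Sp_4$. Each of these has a centralizer of dimension at most $3$ in $\SO_8$. Thus this case does not occur.

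\smallskip
\noindent Case 4: $N=2m$ and $L=\SO_{2m-1}$. The quadric $Q=G/L$ is homotopy equivalent to the sphere of dimension $2m-1$. Since $\pi_{2m-2}(L)\otimes\Q=0$, the map $\Pi_m(G)\to\Pi_m(Q)=\Q$ is onto. By Lemma \ref{lem:span} there is a piece $M$ whose orbit map $M\to Q$ is nonzero on $\Pi_m$. Then $m$ is a degree of $M$, so $N\leq2h(M)$. The orbit maps at different points of $Q$ are homotopic, so none of them is constant. As $W^M$ is nondegenerate, it follows that $W^M=0$. By Lemma \ref{lem:small}, $M$ is $\SL(E)$, $\Sp(E)$, $\Spin_9$ with $m=8$, or $\Spin_7$ with $m=4$.

\smallskip
In Cases 1, 2 and 4 the pieces $L$ and $M$ are distinct. They do not commute, since $L$ has finite centralizer in $G$ by Schur's lemma. So one of them is $H$ and the other lies in $K$. It remains to remove the possibility $M=\Spin_7$. This group has the degree $6=h(G)$, so $M\neq H$ by our choice of $L$. Thus $M\subset K$, and we replace $M$ by its subgroup $\Spin_6=\SL_4$, which acts on $W$ as $E\oplus E^*$.
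\end{proof}

\section{Restrictions and fixed vectors}

\begin{proposition}\label{prop:irred}
Let $G$ and $L$ be as in Table 2. A nontrivial irreducible $G$-module $V$ is irreducible for $L$ if and only if it is the $k$th Cartan power, $k\geq1$, of
\begin{itemize}
\item $W$ or $W^*$ in row \textup{(a)},
\item $W$ in row \textup{(b)},
\item a half-spin module in row \textup{(c)}.
\end{itemize}
Its highest weight for $L$ is then $k\omega_1$, $k\omega_1$ and $k\omega_{m-1}$, respectively, and $G$ and $L$ have the same highest weight vectors in $V$.
\end{proposition}

\begin{proof}
The following $G$-modules are reducible for $L$.
\begin{enumerate}
\item[(a)] The $\wedge^iW$ for $2\leq i\leq2n-2$, and the adjoint module. Their highest weights are $\omega_2,\dots,\omega_{2n-2}$ and $\omega_1+\omega_{2n-1}$.
\item[(b)] The adjoint module $V(\omega_2)$, and the module $V(\omega_3)$ of dimension $8$ (see Table 1).
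\item[(c)] The $\wedge^iW$ for $1\leq i\leq m-1$. Their highest weights are $\omega_1,\dots,\omega_{m-2}$ and $\omega_{m-1}+\omega_m$.
\end{enumerate}
Lemma \ref{lem:descent} leaves only the stated modules.

Let $V$ be one of these and let $P\subset G$ be the stabilizer of a highest weight line. Then $P$ is the stabilizer of a line or hyperplane, an isotropic line, or a maximal isotropic subspace of $W$, respectively. It contains a subgroup $\SL_{2n-1}$, $\SO_5$ or $\SL(E)$, so $L$ is transitive on $G/P$ by Lemma \ref{lem:exist}. By the Borel--Weil theorem for $G$, $V^*$ is the space of sections of a line bundle on $G/P$. By the same theorem for $L$, it is irreducible for $L$. The closed orbits of $G$ and $L$ in $\mathbb P(V)$ agree, and so do their highest weight vectors. The highest weight for $L$ is $k$ times the one for $k=1$, where we have the standard module of $\Sp(W)$, the module $\C^7$ of $\tG_2$ and the spin module.
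\end{proof}

\subsection{}\label{subs:hat}
The two choices of $V$ in row (a) are exchanged by an automorphism of $G$ which fixes $L$ pointwise, and likewise in row (c). So both choices give the same subgroup of $\GL(V)$ containing the image of $L$.

In row (c), a decomposition $W=E\oplus E^*$ into isotropic subspaces identifies the half-spin modules with $\wedge^{\mathrm{ev}}E$ and $\wedge^{\mathrm{odd}}E$. We denote their $k$th Cartan powers by $V_E^+$ and $V_E^-$.

\begin{lemma}\label{lem:fixed}
Let $k\geq1$.
\begin{enumerate}
\item In row \textup{(a)}, the nonzero vectors of $S^kW$ or $S^kW^*$ fixed by $\SL_{2n-1}$ are highest weight vectors.
\item If $m$ is odd, the nonzero vectors of $V_E^{\pm}$ fixed by $\SL(E)$ are highest weight vectors.
\item If $m$ is even, $\Sp(E)$ fixes no nonzero vector of $V_E^-$.
\end{enumerate}
In \textup{(1)} and \textup{(2)}, every highest weight vector is fixed by a conjugate of the given subgroup.
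\end{lemma}

\begin{proof}
If $W=\C x\oplus\C^{2n-1}$, then $S^kW=\bigoplus_j x^{k-j}S^j\C^{2n-1}$ has fixed space $\C x^k$. The same applies to $W^*$, and we have (1).

For the rest write $\lie{so}(W)=\wedge^2E\oplus\lie{gl}(E)\oplus\wedge^2E^*$, where the last summand acts on $\wedge E$ by contraction. The module $V_E^+\subset S^k(\wedge^{\mathrm{ev}}E)$ is generated by the highest weight line $S^k(\wedge^0E)$, and $V_E^-\subset S^k(\wedge^{\mathrm{odd}}E)$ is generated by $S^kE$. These two subspaces are stable under $\lie{gl}(E)$ and are killed by $\wedge^2E^*$. The Poincar\'e--Birkhoff--Witt theorem gives surjections of $\SL(E)$-modules
$$
S(\wedge^2E)\to V_E^+,\qquad S(\wedge^2E)\otimes S^kE\to V_E^-.
$$
They are also surjective on the invariants of any reductive subgroup.

Let $m$ be odd. The skew forms of rank $m-1$ make up a dense $\SL(E)$-orbit in $\wedge^2E^*$, so $S(\wedge^2E)^{\SL(E)}=\C$. Hence the fixed space in $V_E^+$ is the line $S^k(\wedge^0E)$. Since $V_E^-=V_{E^*}^+$ for odd $m$, we have (2).

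Let $m=2n$. An $\Sp(E)$-invariant of $S(\wedge^2E)\otimes S^kE$ is an equivariant polynomial map $f\colon\wedge^2E^*\to S^kE$. For a general skew form $\beta$, the space $E$ is a direct sum of $n$ planes which are mutually orthogonal for both $\beta$ and the symplectic form. They are the eigenspaces of the endomorphism relating the two forms. So $\beta$, and hence $f(\beta)$, is fixed by $(\SL_2)^n\subset\Sp(E)$. This group has a dense orbit in $E^*$, and $f(\beta)$ is a form of degree $k\geq1$ on $E^*$. Thus $f(\beta)=0$, and we have (3).

The last assertion holds because $G$ is transitive on highest weight lines.
\end{proof}

\section{The orbits which are not semi-characteristic}

Each case of the theorem names a simple group $\hat H$ which contains $H$ and acts on $V$. In (5) it acts by its standard module, and in the other cases as in Proposition \ref{prop:irred} and \ref{subs:hat}. The subgroups of $\hat H$ that appear are those of Table 2.

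\begin{theorem}[Schwarz]\label{thm:main}
Let $H\subset\GL(V)$ be simple and irreducible and let $0\neq v\in V$. Then $Hv$ fails to be semi-characteristic if and only if one of the following holds, with $n\geq2$ and $k\geq1$.
\begin{enumerate}
\item $H=\tC_n$, $V=V(k\omega_1)$ and $v$ is a highest weight vector. The last condition holds exactly when a subgroup $\SL_{2n-1}$ of $\hat H=\SL_{2n}$ fixes $v$.
\item $H=\tB_{2n}$, $V=V(k\omega_{2n})$ and $v$ is a highest weight vector. The last condition holds exactly when a subgroup $\SL(E)\simeq\SL_{2n+1}$ of $\hat H=\Spin_{4n+2}$ fixes $v$.
\item $H=\tB_{2n-1}$, $V=V(k\omega_{2n-1})$ and a subgroup $\Sp(E)\simeq\Sp_{2n}$ of $\hat H=\Spin_{4n}$ fixes $v$. For such a subgroup, necessarily $V=V_E^+$.
\item $H=\tG_2$, $V$ is the $k$th Cartan power of $\C^7$ and a subgroup $\SO_5$ of $\hat H=\SO_7$ fixes $v$.
\item $H=\tB_4$, $V=V(\omega_4)$ and $Hv$ is closed. The last condition holds exactly when a subgroup $\SO_{15}$ of $\hat H=\SO_{16}$ fixes $v$.
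\item $H=\tB_7$, $V=V(k\omega_7)$ and a subgroup $\Spin_9$ of $\hat H=\Spin_{16}$ fixes $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
The second sentences of (1), (2) and (3) follow from Lemma \ref{lem:fixed} and Proposition \ref{prop:irred}. In (5), $v$ is fixed by some $\SO_{15}$ exactly when $q(v)\neq0$. If $q(v)\neq0$, then $Hv$ is a level set of $q$ (Lemma \ref{lem:exist}), so it is closed. It follows that every $H$-invariant polynomial is $\SO_{16}$-invariant, hence a polynomial in $q$. If $q(v)=0$, then $v$ is therefore in the null cone of $H$, and $Hv$ is not closed.

Now suppose that one of (1)--(6) holds. By Lemma \ref{lem:exist} we have $\hat H=H\hat H_v$, so $Hv=\hat Hv$. The simple group $\hat H$ preserves $Hv$ and is larger than $H$. Thus $Hv$ is not semi-characteristic.

Conversely, suppose that $Hv$ is not semi-characteristic. The group $G$ of \ref{subs:setup} is simple and $G=HG_v$, with both factors proper. Let $(G,L,M)$ be a triple given by Proposition \ref{prop:fact}.

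\smallskip
\noindent Case 1: $H=L$ and $M$ fixes $v$. Then $V$ is as in Proposition \ref{prop:irred}. Row (a) gives (1). Row (b) gives (4), since $\SO_6\supset\SO_5$. In row (c), if $m$ is odd then $M=\SL(E)$ and we have (2). If $m$ is even, then either $M$ contains some $\Sp(E)$ and we have (3), or $M=\Spin_9$ and we have (6).

\smallskip
\noindent Case 2: $H=M$ and $L$ fixes $v$. Pass to the simply connected cover of $G$. An element of $G$ which commutes with $H$ is scalar on $V$, hence central in $G$. This excludes $\SL_{2n-1}$, $\SO_5$, $\SL(E)$ and $\Sp(E)$, each of which commutes with a one-dimensional torus. It also excludes $\SO_6$, since the center of $\Spin_6$ has order $4$ and that of $\Spin_7$ has order $2$. So $H=\Spin_9$, $G=\Spin_{16}$, and $v$ is fixed by $\SO_{15}$.

The map $gL\mapsto gv$ embeds $V^*$ in $\C[Q]$, which is the sum of the modules $V(k\omega_1)$ of spherical harmonics. These are self-dual, so $V$ is the $k$th Cartan power of $W$ for some $k\geq1$. The Cartan square of $W$ has dimension $135$ for $G$. It contains the Cartan square for $H$, which is $\wedge^4\C^9$ and has dimension $126$. By Lemma \ref{lem:descent} we must have $k=1$, and we are in (5).
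\end{proof}

\begin{remark}
In the notation of \cite{Sch}, the module $\C^7$ of $\tG_2$ is $\varphi_2$. The condition $V=V_E^+$ in (3) selects entry (3.2) of Table 2 of that paper, and the two conjugacy classes of subgroups $\Spin_9$ allowed in (6) are its entries (6.3) and (6.4). That table also records branching rules and the dimensions of fixed spaces. These are not part of the statement of the theorem, and we have not recomputed them.
\end{remark}

\end{document}
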